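\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Universality and Exact Order Thresholds for Classical Data on Ising Spin Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ZZ feature map assigns an Ising Hamiltonian to a data vector, and its ground state can serve as a classifier. Numerical work on small lattices found antiferromagnetic order on chains and square ladders, an unexplained loss of order as the data scale grows, and signs of a richer phase diagram on the triangular lattice. We treat these questions rigorously. On the triangular lattice the ground states are universal at every data scale, however small: any Boolean circuit can be embedded with polynomial overhead, and every Ising ground state phase diagram occurs on an affine slice of data space. Predicting one spin is NP-hard, and with affine preprocessing one spin approaches the best possible separation of two classes. The proof also applies to the uniform triangular antiferromagnet in arbitrarily weak local fields. On every connected subgraph of the square lattice we find the exact data scale at which antiferromagnetic order can first fail. For a chain of $N$ qubits it solves $(\pi-a)^2=\lfloor N/2\rfloor a$. Below this scale the classifier is a single linear threshold.
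\end{abstract}

\maketitle

\section{Introduction}

A quantum feature map determines which distinctions between data a learning algorithm can see. The ZZ feature map~\cite{Havlicek} is generated by an Ising Hamiltonian, so it can be studied as a magnet. Kirk \textit{et al.}~\cite{Kirk} proposed to classify data by the ground state of this magnet. For three data sets on small chains and square ladders they found N\'eel order, which broke down when the data range $a$ passed a value $a_0$ smaller than $\pi$. On the triangular lattice they saw several kinds of order. They left three questions open: what determines $a_0$, what the triangular phase diagram is, and whether the ground state distributions of two classes can be fully separated. Later work has examined other Hamiltonian embeddings~\cite{Umeano,Molteni} and has given classical surrogates and algorithms for ZZ kernels~\cite{Tekeli,Egginger}. To our knowledge the three questions have remained unanswered.

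Ising ground states are known to be computationally rich when the interactions can be chosen freely. Planar models in a field are NP-hard~\cite{Barahona} and can encode circuits~\cite{Gu}. The two-dimensional model with inhomogeneous couplings and fields simulates all classical spin systems~\cite{Cuevas,Reinhart}, and such universality yields universal approximation of distributions~\cite{Approx}. Planar blockade structures are also functionally complete~\cite{Stastny,Nguyen}, and antiferromagnets are hard on arbitrary triangulated surfaces~\cite{Jimenez}. These constructions design the interaction graph or tune individual bonds. The feature map at small data scale allows neither. Every lattice bond is present and close to $\pi^2$, every field is close to zero, and one number per site controls both.

We show that frustration makes up for these restrictions. Arbitrarily small data can place wires and logic gates among the degenerate states of the triangular antiferromagnet~\cite{Wannier}. Negation is performed by moving a vortex, a defect familiar from the height description of that model~\cite{Nienhuis}. This makes the triangular phase diagram universal and permits optimal separation of classes. Bipartite lattices behave very differently, and for them we compute the threshold $a_0$ exactly.

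Section~\ref{sec:map} defines the encoding and Section~\ref{sec:readout} the classifier. Section~\ref{sec:tri} proves universality on the triangular lattice. Section~\ref{sec:stab} determines when order survives scaling and noise.

\section{Data Encoding on Spin Lattices}
\label{sec:map}

Place one qubit on each of the $N$ sites of a graph. The generator of the ZZ feature map is diagonal, so we write it as a function of spins $s_i=\pm1$, called up and down:
\begin{equation}
H_x(s)=\sum_i x_is_i+\sum_{\langle ij\rangle}(\pi-x_i)(\pi-x_j)s_is_j .
\label{eq:H}
\end{equation}
Its minimum is $H_{\min}$. Data have \emph{scale} $a$ if $x\in[-a,a]^N$. A bond is \emph{frustrated} if its two spins agree.

The triangular lattice consists of the integer pairs $(u,t)$ with $u+t$ even. The neighbors of $(u,t)$ are $(u\pm2,t)$ and the four sites $(u\pm1,t\pm1)$. We draw $u$ horizontally and call $u\bmod3$ the \emph{color} of the site. The triangles
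\begin{equation}
\Delta(u,t)=\{(u,t),\,(u-1,t+1),\,(u+1,t+1)\}
\end{equation}
are called \emph{cells}. Every bond lies in exactly one cell, every site lies in three, and every cell has one site of each color. Triangles of the opposite orientation are not cells. We write $|i|$ for graph distance from the origin and $B_r=\{i:|i|\le r\}$. A \emph{patch} is any finite induced subgraph of the lattice.

\section{Ground State Readout}
\label{sec:readout}

The protocol of Ref.~\cite{Kirk} tests the ground state for N\'eel order and measures one designated spin. Its quality is the total variation distance (TVD) between the outcome distributions of the two classes.

On a connected bipartite graph, let $\pm\epsilon$ be the two N\'eel states. Their bond energies agree, so
\begin{equation}
H_x(\epsilon)-H_x(-\epsilon)=2\sum_i\epsilon_ix_i .
\label{eq:linear}
\end{equation}
Whenever the ground state is N\'eel, the readout is therefore the sign of one linear form. After any affine preprocessing it is still a half-space test.

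Bipartite ground states are also easy to find when they are not N\'eel. The Mattis substitution~\cite{Mattis} $\sigma_i=\epsilon_i\,\mathrm{sgn}(\pi-x_i)s_i$, with $\mathrm{sgn}\,0=1$, turns each bond into $-|\pi-x_i||\pi-x_j|\sigma_i\sigma_j$. This is a ferromagnet in a field, which is minimized by one minimum cut computation~\cite{Picard}.

On the triangular lattice we use only the measurement of designated spins. For sites $v_1,\dots,v_\ell$, the \emph{readout} $\eta(s)\in\{0,1\}^\ell$ has entries $(1+s_{v_j})/2$.

\section{Triangular Lattice Results}
\label{sec:tri}

\begin{theorem}
\label{thm:univ}
Let $a\in(0,1]$ be rational, and let $F:\{0,1\}^n\to\{0,1\}^\ell$ be given by a Boolean circuit of size $m$, counting inputs and outputs. In time polynomial in $m$, $1/a$ and the bit length of $a$, one can construct a radius $R=\poly(m)+O(a^{-1}\log(m/a))$, a number $\delta\ge a/\poly(m)$, sites $v_1,\dots,v_\ell\in B_R$ and a vector $x^F$ supported in $B_R$ with the following properties. On every patch containing $B_R$ and for every $\theta\in\mathbb R^\ell$ with $\|\theta\|_1\le1$, the data vector
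\begin{equation}
x(\theta)=x^F+\delta\sum_{j=1}^{\ell}\theta_j\mathbf e_{v_j}
\end{equation}
has scale $a$, where $\mathbf e_v$ is the unit vector at $v$, and:

(i) the readouts of its ground states are exactly the minimizers of $\theta\cdot\eta$ over the range of $F$;

(ii) if $H_{x(\theta)}(s)<H_{\min}+\delta$, then $\eta(s)$ is in the range of $F$ and
\[
H_{x(\theta)}(s)-H_{\min}\ge\delta\Big[\theta\cdot\eta(s)-\min_\xi\theta\cdot F(\xi)\Big].
\]
\end{theorem}

We first turn data into local constraints and assemble those into a circuit. We then show that the constraints can be met simultaneously and that the boundary of the patch cannot override them. Small additional data entries finally select the ground state.

\medskip
\textit{Pins --} Begin with data equal to $\pm a$ on a set of pairwise nonadjacent sites, called pins, and zero elsewhere. Denote this Hamiltonian by $H_0$. Each cell contains at most one pin. Share each field equally among three cells. A cell $\{p,i,j\}$ with $x_i=x_j=0$ then contributes $-\pi^2$ plus
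\begin{equation}
\begin{cases}
x_ps_p/3, & s_i\ne s_j,\\
x_p(s_p/3+2\pi), & s_i=s_j=-s_p,\\
4\pi^2+x_p(s_p/3-2\pi), & s_i=s_j=s_p.
\end{cases}
\label{eq:cell}
\end{equation}
Let $e_\Delta(s)$ be this quantity minus its minimum, and call the cell \emph{satisfied} if $e_\Delta=0$. Equation~\eqref{eq:cell} gives
\begin{equation}
e_\Delta=0\quad\text{or}\quad 2a/3\le e_\Delta\le53,
\label{eq:gap}
\end{equation}
together with three rules.
\begin{itemize}
\item A cell without a pin is satisfied exactly when its spins are not all equal.
\item A pin with $x_p=-a$ is a \emph{star}. A cell containing it is satisfied exactly when $p$ is up and the other two spins are down.
\item A pin with $x_p=a$ is a \emph{clamp}. A cell containing it is satisfied exactly when $p$ is down and the other two spins differ.
\end{itemize}
Call a configuration \emph{admissible} if no cell has three equal spins. A triangle that is not a cell may have three equal spins, and is then a vortex. \emph{Phase $c$} is the admissible configuration in which precisely the sites of color $c$ are up.

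\medskip
\textit{Wires and Junctions --} The sites of colors $c$ and $c+1$ form a honeycomb lattice. A \emph{wire of type $c$} is a finite connected subgraph $Q$ of it, with a clamp at the third site of the cell of each bond of $Q$. If these cells are satisfied, spins alternate along $Q$. The wire then holds a bit $z_Q\in\{0,1\}$, defined by saying that its sites of color $c+z_Q$ are up.

We join wires in two ways. In both, a right wire of type $0$ with bit $z'$ meets its mirror image under $u\mapsto-u$, a left wire of type $-1$ with bit $z$. After its listed initial sites, the right wire runs straight on by repeating the steps $(1,1),(2,0),(1,-1),(2,0)$.

In an \emph{inverter} the right wire starts with $(0,0),(1,-1),(3,-1)$. Its clamps have $u\ge2$. The two wires share the origin, so
\begin{equation}
z'=1-z .
\label{eq:inv}
\end{equation}

In a \emph{contact} the right wire starts with $(7,-1),(6,0),(7,1),(9,1)$. One of its clamps is $(5,1)$ and the rest have $u\ge8$. We add stars at $(0,-2)$ and $(\pm3,-3)$. If all nearby cells are satisfied, then
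\begin{equation}
z'\le z .
\label{eq:con}
\end{equation}
To see this, suppose $z'=1$, so that $(7,-1)$ is up and $(6,0)$ is down. The stars force $(5,-3)$, $(4,-2)$, $(2,-2)$ and $(1,-1)$ down. The three rules give, in order:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
cell & known & forced\\
\hline
$\Delta(5,-3)$ & $(5,-3)\dn,\ (4,-2)\dn$ & $(6,-2)\up$\\
$\Delta(6,-2)$ & $(6,-2)\up,\ (7,-1)\up$ & $(5,-1)\dn$\\
$\Delta(5,-1)$ & $(5,-1)\dn,\ (6,0)\dn$ & $(4,0)\up$\\
$\Delta(4,0)$ & $(4,0)\up$, clamp at $(5,1)$ & $(3,1)\dn$\\
$\Delta(2,-2)$ & $(2,-2)\dn,\ (1,-1)\dn$ & $(3,-1)\up$\\
$\Delta(3,-1)$ & $(3,-1)\up,\ (4,0)\up$ & $(2,0)\dn$\\
$\Delta(2,0)$ & $(2,0)\dn,\ (3,1)\dn$ & $(1,1)\up$\\
$\Delta(1,-1)$ & $(1,-1)\dn,\ (2,0)\dn$ & $(0,0)\up$\\
\hline
\end{tabular}
\end{center}
If also $z=0$, the mirrored argument forces $(-1,1)$ up. Then $\Delta(0,0)$ is unsatisfied, which proves Eq.~\eqref{eq:con}. A contact translated to a site of color $c$ joins a left wire of type $c-1$ to a right wire of type $c$. We will place such a contact in phase $c$.

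\medskip
\textit{Vortices --} To realize both states of an inverter we use a movable vortex. Fix a large constant $w$ divisible by three, and center coordinates on the inverter. Put $\tau=11$ if $z'=1$ and $\tau=-11$ if $z'=0$. Starting from phase $0$, lower (set down) all color $0$ sites in the half-strip
\begin{equation}
|u|\le w,\qquad t\le\tau ,
\end{equation}
which we call the \emph{tail} of the inverter. Raise (set up) the color $1$ neighbors of lowered sites with $u>0$, and the color $-1$ neighbors of lowered sites with $u<0$.

The result is admissible. A cell whose color $0$ site was lowered contains a raised site. This is immediate if that site has $u\ne0$. If it is $(0,t)$, then $t+1\le\tau$ by parity, so all four sites $(\pm1,t\pm1)$ were raised. Hence no cell is all down. An all-up cell would contain raised sites of both colors. These have $u\ge1$ and $u\le-1$ respectively, so the cell would be some $\Delta(0,t)$. But $(1,t+1)$ is raised only if $(3,t+1)$ is lowered, and then $(0,t)$ is lowered too.

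The vortex is the triangle $\{(\pm1,\tau),(0,\tau+1)\}$. For $t<\tau-1$ the up sites fill the columns
\begin{equation}
|u|=1,4,\dots,w+1\quad\text{and}\quad |u|=w+3,w+6,\dots
\label{eq:columns}
\end{equation}
From left to right we meet the phases $0,-1,1,0$, separated by three \emph{walls}. Near each wall, only the colors of its two adjacent phases have up sites.

\medskip
\textit{Circuit Layout --} Rewrite $F$ as a planar circuit of $g=\poly(m)$ NOR gates, using the standard planar crossover~\cite{McColl}, with distinct signals for distinct outputs. As in blockade constructions~\cite{Stastny,Nguyen}, we express gates through independent sets. Replace a gate with inputs $\alpha,\beta$ and output $\gamma$ by a path $\alpha,\alpha',\beta',\beta$ whose four vertices are all joined to $\gamma$. This graph is outerplanar, so contracting each signal line to a vertex gives a planar graph $\Gamma$. The indicator of an independent set obeys
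\begin{equation}
z_\alpha+z_{\alpha'}+z_\gamma\le1,\qquad z_\beta+z_{\beta'}+z_\gamma\le1 .
\label{eq:gate}
\end{equation}
Since $z_{\alpha'}+z_{\beta'}\le1$, both can be made equalities exactly when $z_\gamma=\mathrm{NOR}(z_\alpha,z_\beta)$.

Every planar graph has an efficiently computable drawing on a polynomial grid in which vertices are disjoint vertical segments, and edges are nonoverlapping horizontal segments that meet only the segments of their endpoints~\cite{RT,TT}. Stretch such a drawing of $\Gamma$ horizontally and mark an interior point of each edge, so that no mark shares its abscissa with another mark or a vertex segment. Magnify by a constant much larger than $w$ and put an inverter on a color $0$ site at each mark. The tails are then far from each other and from the vertex segments. They are crossed only by horizontal edges.

Replace each vertex segment by a wire of type $0$ with a short branch for each incident edge. Along each edge lay a sequence of wires joined by contacts and by the inverter of that edge. The two wires of an inverter run straight until they are well outside the strip $|u|\le w$. Everywhere else we follow one rule: a wire of type $c$ runs only through phases $c$ and $c+1$ and across walls between them.

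This rule can always be met. In phase $c$ a contact joins the two permitted types $c-1$ and $c$. An S-shaped detour lets the route pass through that contact from right to left when needed. The route can therefore reach each wall, inverter or vertex with the required type. To the right of each inverter we include one contact that is traversed from left to right, and call it \emph{logical}. All other contacts are \emph{adapters}.

Contacts and detours have bounded size. By taking $w$ and the magnification large, we keep contacts far from walls, and distinct wires more than ten steps apart except on their approach to a common junction. Pins are pairwise nonadjacent: clamps of one wire share a color, and the coordinates above settle the junctions. Finally, give each wire $Q$ of type $c$ a \emph{probe} $v_Q$. This is a site of color $c+1$, far from junctions, whose three honeycomb bonds all belong to $Q$. Adding one pendant bond creates such a site.

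Let $\mathcal Z$ be the set of assignments of bits to wires that obey Eq.~\eqref{eq:inv} at every inverter and Eq.~\eqref{eq:con} at every contact.

\begin{lemma}
\label{lem:real}
For each $z\in\mathcal Z$ there is a configuration $s^z$ of the infinite lattice that satisfies all cells and has wire bits $z$. These configurations coincide outside a ball of radius $\poly(m)$.
\end{lemma}

\begin{proof}
Start from phase $0$ and create the tails prescribed by $z$. This background is admissible. For a wire $Q$ of type $c$, call $c+z_Q$ its wanted color and $c+1-z_Q$ its unwanted color. Lower every up site of the unwanted color that is adjacent to a clamp of $Q$. Raise all wanted-color neighbors of the sites just lowered. All changes lie within distance three of $Q$.

In the background, the clamps of $Q$ are down, and so are all sites of color $c+2$ within distance two of a lowered site. Away from the inverters of $Q$ this follows from the layout rule. Consider the right wire of an inverter; the left wire is symmetric. If $z'=0$, the tail stops short of the wire, which lies in phase $0$ and lowers nothing there. If $z'=1$, the nearby up sites of color $-1$ have $u\le-1$, whereas clamps have $u\ge2$ and newly lowered sites have $u>w$.

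Every cell touched by the operation thus ends with its wanted color up and its color $c+2$ down. Admissibility is preserved. Each clamp of $Q$ is down and has all its unwanted-color neighbors down, so admissibility forces its wanted-color neighbors up. Its cells are satisfied, and $Q$ holds $z_Q$.

Operations on different wires could interfere only at junctions. Near an inverter neither wire changes anything. Near a contact, in its own coordinates, the background is phase $0$. The right wire makes changes there only if $z'=1$, and the left only if $z=0$. By Eq.~\eqref{eq:con} at most one does, say the right. The changed sites with $u\le5$ are then $(3,1)$, $(1,1)$, $(4,0)$ and $(4,2)$. None lies in a cell of a star or of a clamp of the left wire, so those cells stay satisfied.

The dependence on $z$ is confined to the neighborhoods of the wires and of the tips of the tails.
\end{proof}

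\textit{Boundary Screening --} The boundary of a patch may favor a configuration quite unlike $s^z$, with forces much larger than $a$. We screen it with a frame of stars. Choose $r_0=\poly(m)$ so that $B_{r_0-20}$ contains all wires, junctions and tail tips. Set $R=r_0+10J$, with $J$ fixed below. Put a star at each site $p$ with $r_0+2\le|p|\le R-1$ that is up and has six down neighbors in $s^z$. This set does not depend on $z$. Pins remain nonadjacent, and every $s^z$ still satisfies all cells.

The frame is locally rigid. Suppose $r_0+5\le|i|\le R-4$, and let $s$ satisfy all cells contained in the ball of radius three about $i$. We claim $s_i=s^z_i$. By Eq.~\eqref{eq:columns}, $i$ is a star or adjacent to one unless it lies in the three central columns of a wall. Center that wall at $u=0$. The star at $(4,t)$ forces $(2,t)$ and $(3,t+1)$ down, so $\Delta(2,t)$ forces $(1,t+1)$ up. Likewise $(-1,t+1)$ is up, and $\Delta(0,t)$ forces $(0,t)$ down. This proves the claim.

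Let $E_j(s)$ be the sum of $e_\Delta(s)$ over cells contained in $B_{r_0+10j}$. On any patch containing $B_R$, the energy $H_0$ equals $E_J$ plus terms that involve no spin of $B_{R-1}$. The next proof is a discrete form of the hole-filling argument~\cite{Widman}.

\begin{lemma}
\label{lem:screen}
For a suitable $J=O(a^{-1}\log(r_0/a))$ the following holds. For every configuration $s$ and every $z\in\mathcal Z$, there is a configuration $s'$ that equals $s^z$ on $B_{r_0}$ and has $H_0(s')\le H_0(s)$. If $E_0(s)>0$, one can achieve $H_0(s')\le H_0(s)-a/3$.
\end{lemma}

\begin{proof}
For $0\le j<J$, let $r=r_0+10j+5$ and form $s'$ by replacing $s$ with $s^z$ on $B_r$. Cells inside $B_r$ become satisfied and cells disjoint from it are unchanged. Any other cell is satisfied unless it contains a site $i$ with $|i|=r+1$ and $s_i\ne s_i^z$. By rigidity, $s$ has an unsatisfied cell within distance three of each such site. That cell contributes at least $2a/3$ to $E_{j+1}-E_j$ and accounts for a bounded number of sites $i$. Equation~\eqref{eq:gap} therefore gives an absolute constant $C$ with
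\begin{equation}
H_0(s')-H_0(s)\le-E_j+\frac Ca\,(E_{j+1}-E_j),
\label{eq:fill}
\end{equation}
where $E_j=E_j(s)$.

If $E_1=0$, take $j=0$. Otherwise $E_1\ge2a/3$. If the right side of Eq.~\eqref{eq:fill} exceeded $-E_j/2$ for all $1\le j<J$, we would have
\[
E_J\ge\frac{2a}{3}\Big(1+\frac{a}{2C}\Big)^{J-1}.
\]
This contradicts $E_J\le53|B_R|=O((r_0+10J)^2)$ when $J$ is a large constant times $a^{-1}\log(r_0/a)$. Hence some $j\ge1$ lowers the energy by at least $E_j/2\ge a/3$.
\end{proof}

\textit{Proof of Theorem~\ref{thm:univ} --} Give each probe the data value $y_Q$, with $\|y\|_1\le a/240$. Probes are pairwise nonadjacent, so exactly
\begin{equation}
H_x=H_0+\sum_Qy_QG_Q,\qquad
G_Q=s_{v_Q}\Big[1-\sum_{i\sim v_Q}(\pi-x_i)s_i\Big],\qquad |G_Q|\le20 .
\end{equation}
The added term varies by at most $a/6$. By Lemma~\ref{lem:screen}, every $s$ with $E_0(s)>0$ lies at least $a/6$ above $H_{\min}$.

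If $E_0(s)=0$, then $s$ has wire bits $z(s)\in\mathcal Z$. Three neighbors of each probe are down clamps. The other three have zero data and spin opposite to the probe. Thus $G_Q=3\pi+\kappa(2z_Q-1)$ with $\kappa=1+3(\pi-a)\ge1$. For each $z\in\mathcal Z$, Lemma~\ref{lem:screen} gives a configuration $s'$ with wire bits $z$ and
\begin{equation}
H_x(s)-H_x(s')\ge2\kappa\,y\cdot\big(z(s)-z\big).
\label{eq:eff}
\end{equation}
So the bits of a ground state minimize $y\cdot z$ over $\mathcal Z$. Applying Eq.~\eqref{eq:eff} to a ground state $s$ also shows that every minimizer occurs.

It remains to choose $y$. Let $P_1\ge0$ be the sum over adapters of the left bit minus the right bit. If $P_1=0$, then along an edge of $\Gamma$ from $\alpha$ to $\beta$ the inverter and the logical contact impose exactly $z_\beta\le1-z_\alpha$. The elements of $\mathcal Z$ with $P_1=0$ therefore correspond to the independent sets of $\Gamma$. Put
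\begin{equation}
P=(4g+1)P_1+\sum_{\rm gates}\big(2-z_\alpha-z_{\alpha'}-z_{\beta'}-z_\beta-2z_\gamma\big).
\end{equation}
Each gate term is at least $-4$, and is nonnegative when $P_1=0$ by Eq.~\eqref{eq:gate}. Hence $P$ is an affine function with nonnegative integer values on $\mathcal Z$. It vanishes exactly on the correct evaluations of the circuit.

Let $v_1,\dots,v_\ell$ be the probes of the output wires. Take
\begin{equation}
y=\delta\,\nabla_z\big(2P+\theta\cdot\eta\big),\qquad
\delta=\frac{a}{240\,(1+2\|\nabla P\|_1)} ,
\end{equation}
and let $x^F$ be the full data vector at $\theta=0$. The term $\theta\cdot\eta$ varies by at most one. Any $z$ with $P\ge1$ therefore exceeds the minimum of $2P+\theta\cdot\eta$ by at least one. Both claims now follow from Eq.~\eqref{eq:eff} and $\delta\le a/6$. \qed

\medskip
\textit{Phase Diagram --} Let $F(\xi)$ list all bits $\xi_i$ and all parities $\xi_i\oplus\xi_j$. Up to a constant, $\theta\cdot F(\xi)$ is then the general Ising energy on $n$ spins, with arbitrary fields and all-to-all couplings. Positive rescaling does not change its ground states, so $\|\theta\|_1\le1$ is no restriction. Its whole ground state phase diagram thus appears on one affine slice of $[-a,a]^N$, with $N=\poly(n,1/a)$.

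\medskip
\textit{Class Separation --} Let raw data $d$ lie in a bounded cube, and let $\lambda_1,\dots,\lambda_n$ be affine functions of $d$. For a Boolean function $f$, take $F(\xi)=(\xi,f(\xi))$ and $\theta=-\rho\,(\lambda_1(d),\dots,\lambda_n(d),0)$, with a small constant $\rho>0$. The map $d\mapsto x(\theta)$ is affine. When no $\lambda_j(d)$ vanishes, the last readout bit of every ground state is
\begin{equation}
f\big(\mathbf 1[\lambda_1(d)>0],\dots,\mathbf 1[\lambda_n(d)>0]\big).
\end{equation}
One spin therefore evaluates any circuit of half-space tests, with polynomial overhead.

Now let $\nu_0,\nu_1$ be the distributions of two classes. Their TVD is $\sup_A|\nu_0(A)-\nu_1(A)|$, and no readout can exceed it. Every Borel set $A$ can be approximated in $(\nu_0+\nu_1)$-measure by finite unions of boxes whose bounding hyperplanes have measure zero. So at every scale $a$, the TVD of one spin can be brought arbitrarily close to this optimum. For two disjoint finite data sets it can be made exactly one.

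\medskip
\textit{Complexity --} Fix any $a$. Take $F=f$ with one output and $\theta=-1$. By Theorem~\ref{thm:univ}, every configuration with energy below $H_{\min}+\delta$ has readout $1$ exactly when $f$ is satisfiable. Predicting the readout is therefore NP-hard, even when a wrong readout costs inverse polynomial energy. By Markov's inequality, a quantum state with mean energy within $\delta/3$ of $H_{\min}$ gives the right bit with probability at least $2/3$. No polynomial time quantum algorithm prepares such states for all data of scale $a$ unless $\mathrm{NP}\subseteq\mathrm{BQP}$.

With $F(\xi)=(f(\xi),\xi)$ and $\theta_j=-2^{-j}$, the ground states of a satisfiable instance hold its lexicographically largest satisfying assignment. Finding the last bit of that assignment is $\mathrm P^{\mathrm{NP}}$-complete~\cite{Krentel}. The exact readout is thus $\mathrm P^{\mathrm{NP}}$-hard for data given in binary.

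\medskip
\textit{Uniform Couplings --} The theorem also holds for $\pi^2\sum_{\langle ij\rangle}s_is_j+\sum_ih_is_i$ with $|h_i|\le3a$. In each cell $\{p,i,j\}$ of a pin $p$, use the field term $\frac a3(-s_p+s_i+s_j)$ for a star and $\frac a3(2s_p+s_i+s_j)$ for a clamp. The three rules and Eq.~\eqref{eq:gap} remain valid. Probes become plain fields, with $G_Q=s_{v_Q}$ and $\kappa=1$, and the rest of the proof is unchanged. The uniform triangular antiferromagnet is thus universal in this sense, and NP-hard, for every fixed positive bound on the ratio of field to coupling.

\section{Order Stability Under Scaling and Noise}
\label{sec:stab}

\textit{Parameter Scaling --} For a connected bipartite graph with $N\ge2$, let $a_0$ be the supremum of scales at which all ground states of all data vectors are N\'eel. No data set can lose order below $a_0$.

For a non-N\'eel configuration $s$, put $S_\pm=\{i:s_i=\pm\epsilon_i\}$. The frustrated bonds are exactly those between $S_+$ and $S_-$. Let $b\ge1$ be their number, and let $U_\pm$ count the up sites of $S_\pm$ that touch one. Define
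\begin{equation}
M(s)=\min_\pm\big(|S_\pm|-2U_\pm\big),\qquad \mu=\max_{s\ne\pm\epsilon}\frac{M(s)}{b(s)} .
\end{equation}

\begin{theorem}
\label{thm:a0}
Suppose the graph has a site of degree at most two, as every finite subgraph of the square lattice does. Then $a_0$ is the smaller root of $(\pi-a)^2=\mu a$, that is,
\begin{equation}
a_0=\pi+\frac\mu2-\sqrt{\pi\mu+\frac{\mu^2}{4}} .
\label{eq:a0}
\end{equation}
For a chain, $\mu=\lfloor N/2\rfloor$. For a $K\times L$ square grid with $K$ and $L$ even, $2\le K\le L$ and $L\ge8$, we have $\mu=L/2-1$.
\end{theorem}

\begin{proof}
Flipping $S_\pm$ turns $s$ into $\mp\epsilon$ and lowers the energy by $2D_\pm$, where
\begin{equation}
D_\pm(x)=\sum_{\langle ij\rangle\ \rm frustrated}(\pi-x_i)(\pi-x_j)+\sum_{i\in S_\pm}x_is_i .
\end{equation}
A non-N\'eel ground state exists exactly when some non-N\'eel $s$ has $D_+\le0$ and $D_-\le0$.

Let $a\le\pi-1$. If $i$ touches a frustrated bond, then $\partial D_\pm/\partial x_i\le1-(\pi-a)\le0$ throughout $[-a,a]^N$. One data vector therefore minimizes both $D_+$ and $D_-$: take $x_i=a$ at these sites and $x_i=-as_i$ at all others. The minima are
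\[
b(\pi-a)^2-a\big(|S_\pm|-2U_\pm\big).
\]
Order thus holds for all data of scale $a$ exactly when $\mu a<(\pi-a)^2$. Take the N\'eel state in which a site of degree at most two is up, and lower that site. This shows $\mu\ge1/2>1/(\pi-1)$. The smaller root therefore lies below $\pi-1$, which proves Eq.~\eqref{eq:a0}.

On a chain $M\le\lfloor N/2\rfloor$, and a single down-down bond at the center attains this with $b=1$.

On a grid with $K$ rows of length $L$, a straight cut through the middle of all rows has $b=K$ and $U_\pm=K/2$. So $\mu\ge L/2-1$. For the converse, call a row or column mixed if it meets both $S_+$ and $S_-$.

Suppose all rows are mixed and $j$ vertical bonds are frustrated, so that $b\ge K+j$. Group the rows into $K/2$ adjacent pairs. In at least $K/2-j$ pairs the two rows have opposite spins throughout. Each such pair contains an up-up horizontal bond, so $U_\pm\ge K/2-j$. Hence
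\[
M\le KL/2-K+2j\le(L/2-1)(K+j)\le(L/2-1)\,b .
\]
If all columns are mixed, the same argument with $j$ frustrated horizontal bonds gives $b\ge L+j$ and $M\le L(K/2-1)+2j\le(L/2-1)b$.

Otherwise some row and some column are unmixed. They intersect, so they lie in the same set, say $S_-$. If $S_+$ meets $p$ rows and $q$ columns, all of these are mixed. Then $b\ge p+q$ and $|S_+|\le pq\le b^2/4$. It follows that $M\le\min(b^2/4,L^2/2)\le bL/\sqrt8\le(L/2-1)b$, since $L\ge8$.
\end{proof}

This explains why order fails before $a=\pi$. A domain wall pays only for the bonds it cuts, while it collects field energy from whole domains. For the four-feature chain studied in Ref.~\cite{Kirk},
\begin{equation}
a_0=\pi+1-\sqrt{2\pi+1}\approx1.443 .
\end{equation}
At $a=1$ a chain is ordered for all data exactly when $N\le9$. For large systems, $a_0\sim2\pi^2/N$ on chains and $a_0\sim2\pi^2/L$ on the ladders and grids above.

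\medskip
\textit{Stripe Order --} A triangular patch can also be ordered if the scale shrinks with its size. Consider a parallelogram, viewed as a square grid with one diagonal in each square, and first set $x=0$. Each triangle has a frustrated bond, and each bond borders at most two triangles. The number of frustrated bonds is therefore at least the number of squares. Equality requires that these bonds pair up the triangles. The triangle at an acute corner can pair only across its diagonal, and the same follows square by square along successive rows. So the two stripe states with frustrated diagonals are the only ground states, with gap at least $2\pi^2$.

Data of scale $a\le1$ shift any energy by at most $Na+3N(2\pi a+a^2)\le23Na$. For $a\le0.4/N$ the ground state thus remains one of the two stripes, selected by a linear form as in Eq.~\eqref{eq:linear}. In particular, the radius in Theorem~\ref{thm:univ} must in general grow at least as fast as a constant times $a^{-1/2}$.

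\medskip
\textit{Noise --} On the graphs of Theorem~\ref{thm:a0}, all data of scale $a<a_0$ stay ordered under noise of entrywise size less than $a_0-a$, and this bound is sharp.

Independent Gaussian noise of any fixed variance destroys perfect N\'eel order on large connected subgraphs of the square lattice. Suppose two adjacent entries fall in $[\pi-0.1,\pi]$ and their other neighbors fall in $[0,\pi]$. The couplings at each of the two sites then sum to at most $0.4\pi$, which is less than its field. Both spins are down in every ground state. For bounded clean data this event has probability bounded away from zero, and there are $\Omega(N)$ disjoint places where it can occur. The probability of a N\'eel ground state is therefore $e^{-\Omega(N)}$. The persistence of perfect order under noise reported in Ref.~\cite{Kirk} is thus a finite-size effect, as one would expect from the random-field argument of Imry and Ma~\cite{ImryMa}.

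\section{Conclusion}

The lattice decides what a ZZ ground state can express. On chains and square grids, N\'eel order is guaranteed up to the exact scale in Eq.~\eqref{eq:a0}. The classifier in that range is linear, and a minimum cut finds the ground state at any scale. On the triangular lattice, data of any fixed positive scale can encode every Boolean circuit and every Ising ground state phase diagram. One spin can then approach the optimal separation of two classes, while finding the ground state is intractable in the worst case.

Our universality statement concerns ground states and low-lying readouts, and does not cover partition functions. It uses designed data with polynomially many auxiliary features, so it gives neither a training algorithm nor a quantum advantage. The behavior of typical random data on large triangular patches remains open.

\end{document}
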